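\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\val}{\mathrm{val}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\win}{\mathtt{win}}

\begin{document}

\title{Qualitative Multi-Target Reachability for\\
Branching Markov Decision Processes\\ with Unrestricted Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of qualitative {\em multi-target} reachability for {\em Branching Markov Decision Processes} (BMDPs), under the standard notion of strategy, in which the controller observes the whole population and its history. Given a BMDP and $k$ target types, the {\em almost-sure} problem asks whether some strategy makes all the targets appear with probability $1$. The {\em limit-sure} problem asks whether this probability can be brought arbitrarily close to $1$. We show that the two problems coincide, as conjectured by Etessami and Martinov. We also show that they are in P for $k \leq 2$, and EXPTIME-complete for every $k \geq 3$. This refutes the second half of their conjecture, which would have given a P-time algorithm for every fixed $k$. To our knowledge, neither problem was previously known to be decidable for $k \geq 2$.

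The exponential upper bound rests on a {\em cutoff theorem}: for the purpose of achieving value $1$, exponentially many individuals of a type are as good as any larger number. The cutoff, the coincidence of the two problems, and the upper bound hold for all positive Boolean combinations of reachability objectives. Positivity cannot be dropped: it is undecidable whether the controller can reach {\em exactly one} of two targets with probability $1$.
\end{abstract}

\section{Introduction}

A {\em Branching Markov Decision Process} (BMDP) describes a population of individuals, of finitely many types, that reproduces in generations. A controller picks an action for each individual. The individual is then replaced by a random multiset of offspring, whose distribution depends on its type and on the action. BMDPs are the controlled version of multi-type branching processes, and are also known as context-free MDPs with simultaneous derivation.

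The basic objectives for this model are well understood. Qualitative questions about extinction can be decided in P-time \cite{EY15}. The same holds for the {\em reachability} of a single target type, by work of Etessami, Stewart and Yannakakis \cite{ESY18}. They also showed that if the target can be reached with probability arbitrarily close to $1$ ({\em limit-surely}), then it can be reached with probability $1$ ({\em almost surely}).

The next natural objective is to reach {\em each} of $k$ targets. Here it matters what the controller can see. Etessami and Martinov \cite{EM20} studied {\em ancestor} strategies, in which the action of an individual depends only on its own line of descent. For these they showed that the almost-sure and limit-sure problems differ, and that both can be solved in time $2^{O(k)}$ times a polynomial in the size of the BMDP. They left open the case of {\em unrestricted} strategies, which see everything that has happened so far, and which are the strategies of the original model in \cite{ESY18}. For that case they conjectured, in a footnote to their introduction, that
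\begin{enumerate}
\item[(C1)] almost-sure and limit-sure multi-target reachability coincide, and
\item[(C2)] essentially their limit-sure algorithm for ancestor strategies decides both.
\end{enumerate}

The new feature of unrestricted strategies is that information passes between branches. Suppose the start type has two children. The first produces one of two targets at random. The second waits for one generation, and then produces a target chosen by the controller. An unrestricted strategy obtains both targets surely, whereas an ancestor strategy obtains both with probability only $1/2$. Without the wait, even an unrestricted strategy achieves only $1/2$. Thus the branches can no longer be analysed separately, and their relative {\em timing} matters.

In this paper we prove (C1), refute (C2), and classify the problem for every number of targets. We show the following, for unrestricted strategies.
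\begin{enumerate}
\item For every positive Boolean combination of reachability objectives, limit-sure winning implies almost-sure winning, and both can be decided in exponential time (Theorem \ref{thm:main}).
\item Multi-target reachability is in P for two targets (Theorem \ref{thm:two}), and is EXPTIME-complete for three or more (Theorem \ref{thm:hard}). By the time hierarchy theorem, no algorithm has the running time predicted by (C2).
\item For general Boolean combinations, both problems are undecidable, already for the objective ``exactly one of two targets appears'' (Theorem \ref{thm:undec}).
\end{enumerate}
The decidability of general qualitative Boolean queries is also asked in \cite{EM20}, for ancestor strategies. Our third result settles the unrestricted version of that question, and does not address the ancestor version.

The main step is a bound on the number of individuals of a type that can be of use (Theorem \ref{thm:cutoff}). Such a bound is not obvious, because a strategy may keep individuals in reserve and spend them as it learns about other branches. We show that an exponential number of individuals, following a fixed plan that ignores the other branches, can imitate any larger number. They explore a growing set of types, which eventually becomes a set that the controller cannot be sure of leaving. The controller confines an imaginary larger population to this set by biasing its random choices. When the bias is given by the optimal non-reachability probabilities, it increases the probability of losing by only a bounded factor.

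\medskip
{\bf Related work:}
From \cite{ESY18} we use the characterization of single-target non-reachability values as a greatest fixed point, and the qualitative results recalled in Theorem \ref{thm:single}. Our strategies also adapt the ``queen and workers'' device of that paper, in which one line of descent preserves the value while the others make repeated attempts at a target. The bias mentioned above is an instance of Doob's $h$-transform. Our lower bounds use the familiar device of enforcing a simulation by random challenges.

Single-target reachability for concurrent branching games was studied in \cite{EMSY19}. Przyby{\l}ko and Skrzypczak \cite{PS16} studied regular tree objectives with strategies of the ancestor kind, and showed that comparing the value with a threshold is undecidable. For finite-state MDPs, multi-target reachability is in P for a fixed number of target sets \cite{EKVY08}, and is PSPACE-hard in general \cite{RRS17}. Cutoffs also arise in {\em population control} \cite{BDGGG19,CFO21,GMT24}. In that model there is no reproduction, all individuals receive the same action, and all must reach the target, so larger populations are harder to control rather than easier.

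\medskip
{\bf Organization of the paper:}
Section \ref{sec:defs} fixes definitions and recalls the single-target results. Section \ref{sec:cutoff} proves the cutoff theorem. Section \ref{sec:alg} derives (C1) and the exponential-time algorithm. Section \ref{sec:two} gives the P-time algorithm for two targets. Section \ref{sec:hard} proves EXPTIME-hardness for three targets. Section \ref{sec:undec} proves undecidability for non-monotone objectives.

\section{Definitions and Background}
\label{sec:defs}

A {\bf BMDP} $\cB$ has a set $V$ of $n$ types. Each type $s$ has a finite nonempty set $A_s$ of actions, and each action $a \in A_s$ has a finite set $R(s,a)$ of rules. A rule $r$ has a rational probability $p_r > 0$ and an offspring multiset $\alpha_r \in \mathbb{N}^V$. The probabilities in each $R(s,a)$ sum to $1$. Let $\ell$ be an upper bound on all the numbers $|A_s|$ and $|R(s,a)|$. The {\bf dependency graph} has an edge from $s$ to every type that occurs in the offspring of a rule of $s$. We write $\Reach(s)$ for the set of types reachable from $s$ in this graph, including $s$.

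A {\bf population} is a vector $X \in \mathbb{N}^V$, and $\supp(X)$ is the set of types that occur in it. In {\bf step} $t$ of a play, the controller chooses a {\bf joint action}, that is, an action for each individual of generation $t$. A rule is then drawn independently for each individual, and the offspring form generation $t+1$. A {\bf strategy} may randomize, and may depend on the whole forest generated so far, including past actions and rules. Since the controller has perfect recall, we may also let it use private memory and private coins.

An {\bf objective} is a family $\cF$ of subsets of $V$, given by a Boolean formula with one variable per type. A play is {\em winning} if the set of types that ever appear belongs to $\cF$. The objective is {\bf monotone} if $\cF$ is closed under supersets. This is the case for positive formulas, and in particular for the {\bf multi-target} objective $\{H \mid K \subseteq H\}$ with target set $K$.

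A {\bf configuration} is a pair $(X,H)$ with $\supp(X) \subseteq H \subseteq V$. Here $X$ is the current population, and the types in $H$ count as having appeared already. Its {\bf value} $\val(X,H)$ is the supremum, over all strategies, of the probability of winning. The {\bf limit-sure} problem asks whether the value is $1$, starting from one individual of a given type. The {\bf almost-sure} problem asks whether some strategy wins with probability $1$.

For monotone objectives, $\val(X,H)$ is nondecreasing in $H$, and also in $X$, because extra individuals can be ignored. The value of a configuration is the maximum, over its finitely many joint actions, of the expected value of the next configuration. Hence a configuration of value $1$ has a joint action all of whose outcomes have value $1$. We call such a joint action {\bf conservative}. A strategy that wins almost surely plays only conservative joint actions, with probability $1$.

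For $x \in [0,1]^V$ we write $x^X = \prod_s x_s^{X_s}$, with $0^0=1$, and
$$P_{s,a}(x) = \sum_{r \in R(s,a)} p_r \, x^{\alpha_r}.$$
For $U \subseteq V$, let $g(U)_s$ be the infimum probability that no type in $U$ ever appears, starting from one individual of type $s$. Let $Z(U) = \{ s \mid g(U)_s = 0\}$. The following results are stated in \cite{ESY18} for one target type, and apply to a set $U$ by merging its members.

\begin{theorem}[\cite{ESY18}; Theorem 3.1 and Section 9 of the arXiv version]
\label{thm:single}
\mbox{}
\begin{enumerate}
\item $g(U)$ is the greatest solution in $[0,1]^V$ of the equations $x_s = 0$ for $s \in U$, and $x_s = \min_{a \in A_s} P_{s,a}(x)$ for $s \notin U$. From a population $X$, the infimum probability that no type in $U$ appears is $g(U)^X$.
\item The set $Z(U)$ is computable in P-time. From each $s \in Z(U)$, some strategy reaches $U$ with probability $1$.
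\end{enumerate}
\end{theorem}

If $s \notin Z(U)$, then $P_{s,a}(g(U)) \geq g(U)_s > 0$ for every action $a$. This gives the following.

\begin{corollary}
\label{cor:stay}
If $s \notin Z(U)$, then every action of $s$ has a rule whose offspring contain no type in $Z(U)$.
\end{corollary}

We also use two standard facts about finite MDPs with a set of goal states (see \cite{BK08}). First, the {\em winning region}, from which a goal can be reached almost surely, is computable in P-time and depends only on which transitions have positive probability. A single memoryless strategy wins from the whole region, and stays in it until a goal is reached. Second, suppose that some actions are designated at the states of a set $W$, that they lead only to $W$ or to goals, and that a goal is reachable from every state of $W$ using them. Then $W$ lies in the winning region, since it suffices to choose among the designated actions uniformly at random.

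\section{A cutoff theorem for monotone objectives}
\label{sec:cutoff}

Throughout this section and the next, $\cF$ is monotone. Put
$$b = (\ell + 2^n)\cdot\max\{\ell,n\}, \qquad m = b^n,$$
and let $X \wedge m$ be the population with coordinates $\min\{X_s,m\}$. In this section we prove the following.

\begin{theorem}
\label{thm:cutoff}
If $\val(X,H)=1$, then $\val(X \wedge m, H) = 1$.
\end{theorem}

Let $S = \{s \mid X_s > m\}$. Write $X = C + Y$, where $Y$ consists of all the individuals with types in $S$. Then $X \wedge m$ consists of $C$ together with $m$ individuals of each type in $S$. We call $C$ and its descendants the {\em context}. The other individuals of $X \wedge m$, and their descendants, are the {\em scouts}.

Call $G \subseteq V$ a {\bf trap} if $G \cap Z(V \setminus G) = \emptyset$. The scouts search for a trap by the following plan, which ignores the context. Some scouts are declared {\em free}, and each free scout immediately receives a {\em task}. A type $s$ has at most $\ell + 2^n$ tasks: one for each action $a \in A_s$, and one for each set $G$ with $s \in G \cap Z(V \setminus G)$.

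\medskip
{\em The exploration}
\begin{enumerate}
\item The scouts of generation $0$ are free.
\item The successive free scouts of type $s$ receive the tasks of $s$ in a fixed cyclic order. Ties within a generation are broken arbitrarily.
\item A scout with task $a$ plays $a$. All its children are free.
\item A scout with task $G$, together with its descendants, follows a strategy that reaches $V \setminus G$ almost surely. In the first generation in which it has descendants with types outside $G$, one of these is declared free. Its other descendants are abandoned: from then on their families play fixed actions and are never declared free.
\end{enumerate}

Let $c_t(s)$ be the number of free scouts of type $s$ in generations $0,\ldots,t$. Say that $G \subseteq V$ is {\em certified at time $t$} if
$$c_t(s) \geq b^{\,n-|G|} \quad \mbox{for all } s \in G.$$
The threshold decreases as $G$ grows, so a union of certified sets is certified. Let $G_t$ be the largest set certified at time $t$. Then $S \subseteq G_0 \subseteq G_1 \subseteq \cdots$, and every type in $G_t$ has actually appeared by generation $t$.

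\begin{lemma}
\label{lem:explore}
\mbox{}
\begin{enumerate}
\item For all $s \in G_t$ and $a \in A_s$, there is a rule $r \in R(s,a)$ with $\supp(\alpha_r) \subseteq G_{t+1}$.
\item With probability $1$, some $G_t$ is a trap.
\end{enumerate}
\end{lemma}
\begin{proof}
If $G_t = V$ then (1.) is trivial and $G_t$ is a trap. Otherwise let $e = n - |G_t| \geq 1$. For $s \in G_t$ we have $c_t(s) \geq b^e$. By the cyclic assignment, each task of $s$ has therefore been given to at least $b^{e-1}\max\{\ell,n\}$ scouts in generations $0,\ldots,t$.

For (1.), one rule $r \in R(s,a)$ was drawn for at least $b^{e-1}$ of the scouts with task $a$. Hence $c_{t+1}(s') \geq b^{e-1}$ for all $s' \in \supp(\alpha_r)$. Either $\supp(\alpha_r) \subseteq G_t$, or else $G_t \cup \supp(\alpha_r)$ is strictly larger than $G_t$, and so is certified at time $t+1$.

For (2.), almost surely every scout whose task is a set eventually yields a free scout with a type outside that set. Assume that this happens, and let $G$ be the final value of the sequence $G_t$. If $G$ is not a trap, pick $s \in G \cap Z(V \setminus G)$. At least $n b^{e-1}$ scouts of type $s$ receive the task $G$, where $e = n-|G|$. They yield distinct free scouts outside $G$, and at least $b^{e-1}$ of these have the same type $s'$. Then $G \cup \{s'\}$ is eventually certified, a contradiction.
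\end{proof}

Let $\tau$ be the first time at which $G_\tau$ is a trap, and put $h = g(V \setminus G_\tau)$. By Theorem \ref{thm:single}, $h$ vanishes outside $G_\tau$, and
\begin{equation}
\label{eq:h}
0 < h_s \leq P_{s,a}(h) \qquad \mbox{for all } s \in G_\tau,\ a \in A_s.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
Let $\sigma$ be a strategy from $(X,H)$ that loses with probability at most $\epsilon$. We construct a strategy from $(X \wedge m,H)$. The scouts carry out the exploration. Meanwhile the controller maintains a {\em virtual play} from $X$, made up of the real context and of {\em imaginary} descendants of $Y$. All actions in the virtual play are chosen by $\sigma$, and the context really plays the actions assigned to it. The controller itself chooses the rule for an imaginary individual of type $s$ that plays $a$ in step $t$, as follows.
\begin{itemize}
\item If $t < \tau$, it takes the first rule provided by Lemma \ref{lem:explore}(1.). This choice is made after seeing the real generation $t+1$, which determines $G_{t+1}$.
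\item If $t \geq \tau$, it draws the rule $r$ with probability $p_r h^{\alpha_r}/P_{s,a}(h)$, using fresh coins.
\end{itemize}
By induction, the imaginary population $Y_t$ in generation $t$ has all its types in $G_{\min\{t,\tau\}}$, so these choices are well defined. Thus every type that appears in the virtual play also appears in the real play. Since $\cF$ is monotone, the real play wins whenever the virtual play does.

Fix $T$, and condition on an outcome of the entire exploration for which $\tau \leq T$. The exploration is independent of the random draws for the context and of the controller's coins. So the conditional law $Q$ of the virtual play differs from the law $\Pr^\sigma$ of a true play from $X$ only in the rule probabilities of the imaginary individuals.

Consider a history of length $t \geq \tau$ with positive $Q$-probability, and the ratio of its probabilities under $Q$ and $\Pr^\sigma$. Each imaginary individual in a generation before $\tau$ contributes a factor $1/p_r$. By (\ref{eq:h}), the later ones together contribute
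$$\prod_{u=\tau}^{t-1} \ \prod_{\mbox{\scriptsize individuals of } Y_u} \frac{h^{\alpha_r}}{P_{s,a}(h)}
\ \leq\ \prod_{u=\tau}^{t-1} \frac{h^{Y_{u+1}}}{h^{Y_u}}
\ =\ \frac{h^{Y_t}}{h^{Y_\tau}} \ \leq\ \frac{1}{h^{Y_\tau}}.$$
There are only finitely many possibilities for $h$, and for the imaginary forest up to generation $T$. Hence the ratio is bounded by a constant $D(T)$ that depends on $\cB$, $Y$ and $T$, but not on $\sigma$ or $t$. The inequality $Q \leq D(T)\Pr^\sigma$ extends from finite histories to all events. So the real play loses with probability at most
$$\Pr[\tau > T] + D(T)\,\epsilon.$$
The law of $\tau$ does not depend on $\sigma$, and $\tau$ is almost surely finite. Choosing first $T$ and then $\epsilon$ makes this bound arbitrarily small.
\end{proof}

\section{Almost-sure equals limit-sure, and an EXPTIME algorithm}
\label{sec:alg}

In this section we reduce both qualitative problems to reachability in one finite MDP.

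\begin{theorem}
\label{thm:main}
For a monotone objective, a configuration has value $1$ if and only if some strategy wins from it with probability $1$. This can be decided in time exponential in the encoding size of the input.
\end{theorem}

Call a type $s$ {\em live for $H$} if $\Reach(s) \not\subseteq H$. Individuals that are not live can never produce a new type, so deleting them does not change the value. Let $[X]_H$ be obtained from $X \wedge m$ by deleting them. By Theorem \ref{thm:cutoff} and monotonicity,
\begin{equation}
\label{eq:cap}
\val(X,H) = 1 \iff \val([X]_H,H) = 1.
\end{equation}

We define a finite MDP $\cM$. Its states are the configurations $(X,H)$ with $X = [X]_H$, and its goals are the states with $H \in \cF$. Its actions are the joint actions of $\cB$. A transition draws the next population $X'$ as in $\cB$, and sets $H' = H \cup \supp(X')$. The {\em ordinary successor} is $([X']_{H'},H')$.

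The outcome {\em overflows} if $X'_s > m$ for some type $s$ that is live for $H'$. In that case the first such $s$, in a fixed order, is the {\em overflow type}. With $H'' = H' \cup \Reach(s)$, the {\em bonus successor} is $([X']_{H''},H'')$. Note that $H''$ is strictly larger than $H'$. On an overflow, $\cM$ moves to the ordinary and the bonus successor with probability $1/2$ each. Otherwise it moves to the ordinary successor.

\begin{lemma}
\label{lem:complete}
If $\val(X,H)=1$, then $([X]_H,H)$ is in the winning region of $\cM$.
\end{lemma}
\begin{proof}
Let $W$ be the set of states of $\cM$ that have value $1$ as configurations of $\cB$. By (\ref{eq:cap}), $W$ contains $([X]_H,H)$. By (\ref{eq:cap}) and monotonicity in $H$, a conservative action at a state of $W$ has all its successors in $W$. It suffices to show that from any non-goal state $w \in W$, conservative actions can lead to a state with a larger second component. Indeed, by repeating this they can lead to a goal.

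Suppose not, and let $E$ be the finite set of states reachable from $w$ by conservative actions. No conservative action at a state of $E$ can produce a new type or an overflow. Choose $\delta>0$ such that, after any non-conservative joint action at a state of $E$, the expected value of the next configuration of $\cB$ is at most $1-\delta$.

Consider any strategy in $\cB$ from $w$. As long as its actions on the live individuals are conservative, these individuals form a state of $E$, and no new type appears. If this continues forever, the play is lost. Otherwise, after the first non-conservative action the play is lost with conditional probability at least $\delta$. So $\val(w) \leq 1-\delta$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:sound}
If $([X]_H,H)$ is in the winning region of $\cM$, then some strategy in $\cB$ wins almost surely from $(X,H)$.
\end{lemma}
\begin{proof}
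Let $\pi$ be a memoryless strategy that wins from the whole winning region. The controller maintains a state $(\hat X,\hat H)$ of this region, initially $([X]_H,H)$. Here $\hat X$ is a part of the real population, and every type in $\hat H$ has really appeared. The individuals of $\hat X$ play according to $\pi$. Individuals dropped from $\hat X$ become {\em workers}, and they and their descendants play uniformly random actions.

After each step the controller moves to the ordinary successor, with one exception. If the outcome overflows with type $s$, and all of $\Reach(s)$ has really appeared, it moves to the bonus successor. The play is won once a goal is reached.

Consider plays in which no goal is reached. For each $t$, the probability that no goal and no overflow occur after step $t$ is $0$, because in the absence of overflows the simulation is a true play of $\cM$ under $\pi$. So almost surely some type $s$ is the overflow type infinitely often, and each time a new worker of type $s$ is released. The trees of these workers are independent and identically distributed, and each contains any given type of $\Reach(s)$ with positive probability. Hence almost surely all of $\Reach(s)$ appears. From then on, every overflow with type $s$ strictly enlarges $\hat H$, which cannot happen infinitely often. So a goal is reached almost surely.
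\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:complete} and \ref{lem:sound}, both conditions are equivalent to membership of $([X]_H,H)$ in the winning region of $\cM$. There are at most $2^n(m+1)^n$ states. A joint action is specified by the number of individuals that play each action, and an outcome by the number that use each rule. So a state has at most $(m+1)^{n\ell}$ joint actions, each with at most $(m+1)^{n\ell^2}$ outcomes. Since $\log m = O(n(n+\log \ell))$, we can build the transition graph of $\cM$ and compute its winning region in exponential time.
\end{proof}

\section{P-time detection of value 1 for two targets}
\label{sec:two}

With only two targets, the rest of the population can be summarized by a single deadline.

\begin{theorem}
\label{thm:two}
Almost-sure (equivalently, limit-sure) reachability of two targets can be decided in P-time.
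\end{theorem}

We may assume that each target $T_i$, $i=1,2$, has the single rule $T_i \rightarrow T_i$. To arrange this, introduce two new types with such rules, let each old target produce the corresponding new type in all its rules, and use the new types as targets. The value then depends only on the population, and we write it as $\val(X)$.

Let $Z_i = Z(\{T_i\})$ and $F = Z_1 \cup Z_2$. A population is {\em won} if it has two distinct individuals, one with type in $Z_1$ and one with type in $Z_2$. It is {\em lost} if it has no type in $Z_1$ or no type in $Z_2$. By Theorem \ref{thm:single}, a won population can be won almost surely, and a lost one has value less than $1$. Any other population is {\em pending}. It has the form $q+Y$, where the {\em queen} $q$ is one individual with type in $Z_1 \cap Z_2$, and $Y$ has no type in $F$. A pending population does not contain both targets.

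Define the {\em rank} $d(s)$ of a type to be the least $t$ such that, from $s$, some strategy is {\em certain} to produce a type in $F$ within $t$ steps. If there is no such $t$, put $d(s) = \omega$ when $s \in Z(F)$, and $d(s)=\infty$ otherwise. We use the order $0<1<\cdots<\omega<\infty$, with $\omega-1=\omega$ and $\infty-1=\infty$. The rank $d(Y)$ of a population is the least rank of its members, or $\infty$ if it is empty.

The finite ranks are at most $n$. They are computed in P-time from $d(s)=0$ on $F$ and the recurrence $d(s) = 1+\min_a \max_{r \in R(s,a)} d(\alpha_r)$. This recurrence and Corollary \ref{cor:stay} imply:
\begin{quote}
$(*)$ If $d(Y) \geq 1$, then every joint action for $Y$ has an outcome of rank at least $d(Y)-1$.
\end{quote}

We define an MDP $\cN$ of polynomial size. It has a goal state $\win$, and states $(q,d)$ with $q \in Z_1 \cap Z_2$ and $d \in \{1,\ldots,n,\omega,\infty\}$. The actions available at $(q,d)$ are the actions of $q$ that have no rule with lost offspring. A state with no available action is a dead end.

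A transition draws a rule $r$. If $\alpha_r$ is won, or if $d=1$, it moves to $\win$. Otherwise $\alpha_r = q'+Y'$ is pending, and the {\em ordinary successor} is
$$(q',\ \min\{d-1,\,d(Y')\}).$$
Such an outcome is {\em lucky} if $d=\omega$, or if some type in $Y'$ has a path to $F$ in the dependency graph. On a lucky outcome, $\cN$ moves to $\win$ and to the ordinary successor with probability $1/2$ each. On any other, it moves to the ordinary successor.

A start type outside $Z_1 \cap Z_2$ is lost. So Theorem \ref{thm:two} follows from the next lemma.

\begin{lemma}
For $s \in Z_1 \cap Z_2$, we have $\val(s)=1$ if and only if $(s,\infty)$ is in the winning region of $\cN$.
\end{lemma}
\begin{proof}
$(\Leftarrow)$ Until the population is won, let the queen follow a memoryless winning strategy of $\cN$, taking the ordinary successor on lucky outcomes. Each sibling of a queen founds a {\em side family}. This family plays a fastest certain strategy for reaching $F$ if the founder has finite rank, an almost-sure one if the rank is $\omega$, and uniformly random actions otherwise.

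The offspring of the queen are never lost. So the population is won as soon as a side family produces a type in $F$. In a state $(q,d)$ with $d$ finite, this is certain to happen within $d$ steps. Thus, if the population is never won, the simulation never moves to $\win$. As in Lemma \ref{lem:sound}, it then almost surely has infinitely many lucky outcomes. Hence either some founder has rank $\omega$, or infinitely many founders have a path to $F$. In both cases a side family almost surely reaches $F$.

$(\Rightarrow)$ Let $W$ be the set of states $(q,d)$ such that $\val(q+Y)=1$ for some $Y$ with $d(Y) \geq d$. It contains $(s,\infty)$. Call an action {\em safe} at $(q,d)$ if it is available and all its ordinary successors lie in $W$.

We claim that if $\val(q+Y)=1$ and $d(Y)\geq d$, then the queen's action in any conservative joint action is safe at $(q,d)$. Suppose one of its rules has no offspring in $Z_i$. By Corollary \ref{cor:stay}, $Y$ may also have none, which gives a lost population and contradicts conservativeness. So the action is available. Next, let $d \neq 1$, and let $q'+Y'$ be a pending offspring of the queen. By $(*)$, $Y$ has an outcome $Y''$ of rank at least $d-1$. Then $\val(q'+Y'+Y'')=1$, so the ordinary successor is in $W$. This proves the claim. In particular, every state of $W$ has a safe action.

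It remains to show that $\win$ is reachable by safe actions from every $(q,d) \in W$. This is clear if $d$ is finite or $\omega$. Suppose it fails for $(q,\infty)$. Then all the states reachable from $(q,\infty)$ by safe actions have second component $\infty$, and none of their safe actions has a won or lucky outcome.

Choose $Y$ with $d(Y)=\infty$ and $\val(q+Y)=1$. By Theorem \ref{thm:main}, some strategy wins almost surely from $q+Y$. Under this strategy, with positive probability no descendant of $Y$ has a type in $Z(F)$. Otherwise, by Theorem \ref{thm:single}(2.), we could reach $F$ from $Y$ almost surely, whereas $g(F)^Y>0$. On this event, the claim shows by induction that generation $t$ has the form $q_t+Y_t$, where $d(Y_t)=\infty$ and $(q_t,\infty)$ is reachable from $(q,\infty)$ by safe actions. So the population is pending forever, a contradiction.
\end{proof}

\section{EXPTIME-hardness for three targets}
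\label{sec:hard}

In this section we show that with a third target, timing can be used to check an exponentially long computation.

\begin{theorem}
\label{thm:hard}
For every $k \geq 3$, almost-sure (equivalently, limit-sure) reachability of $k$ targets is EXPTIME-complete.
\end{theorem}

Membership is Theorem \ref{thm:main}. For hardness we may take $k=3$, since further targets can be produced by the start type.

Here and in the next section we describe losing events by {\em letting} chance draw particular rules. The prescribed rule may depend on all actions taken so far, including those of the current step. If at most $J$ draws are prescribed, the event has probability at least $p^J$ under every strategy, where $p$ is the least rule probability.

\medskip
{\bf The source problem.}
We are given CNF formulas $\varphi_0,\varphi_1$ over variables $u_1,\ldots,u_N,u'_1,\ldots,u'_N$, and a vector $u^0 \in \{0,1\}^N$. In round $t=0,1,\ldots$, an adversary picks a bit $\beta_t$. The player must then pick $u^{t+1}$ such that $\varphi_{\beta_t}(u^t,u^{t+1})$ holds. The question is whether the player can continue forever.

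This problem is EXPTIME-hard, by simulation of an alternating polynomial-space machine that always halts and has binary branching \cite{CKS81}. The vector $u$ encodes a configuration. The formula $\varphi_\beta$ says that $u'$ is the $\beta$-th successor of $u$ if $u$ is universal, either successor if $u$ is existential, and $u$ itself if $u$ is accepting. Rejecting configurations have no successor. Auxiliary variables needed for the CNF are stored in $u'$ and ignored in the next round.

Add the tautologies $u_i \vee \neg u_i$ and $u'_i \vee \neg u'_i$ to both formulas, for every $i$. Let $C_1,\ldots,C_M$ be the distinct clauses that now occur, so that $M \geq 2$.

\medskip
{\bf Informers and choosers.}
The targets $T_0,T_1,T_2$ have no offspring. For $z \in \{1,2\}$ and $1 \leq d \leq 2M$ there are {\em $z$-informers} $I^z_d$ and {\em $z$-choosers} $L^z_d$. For $d \geq 2$, their only rules are $I^z_d \rightarrow I^z_{d-1}$ and $L^z_d \rightarrow L^z_{d-1}$. The type $I^z_1$ produces $T_0$ or $T_z$, with probability $1/2$ each. The type $L^z_1$ produces $T_0$ or $T_z$, as the controller wishes. Thus an informer or chooser with index $d$ {\em delivers} a target $d$ generations later.

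No other types will produce targets, and a play will contain at most one chooser for each $z$. Suppose it contains both, and call a $z$-informer {\em early} if it delivers strictly before the $z$-chooser.
\begin{itemize}
\item If some informer is early, the controller wins as follows. The $z$-chooser picks $T_0$ if $T_z$ has already appeared, and picks $T_z$ otherwise. Then $T_1$ and $T_2$ appear, and so does $T_0$, either from the early informer or from its chooser.
\item If no informer is early, we can let every $z$-informer deliver the same target as the $z$-chooser. Then at most two targets appear.
\end{itemize}
For $1 \leq j \leq M$ define the pairs
$$\mathrm{Ch}(j) = \{L^1_{2j},\, L^2_{2(M+1-j)}\}, \qquad \mathrm{Inf}(j) = \{I^1_{2j},\, I^2_{2(M+1-j)}\}.$$
Suppose $\mathrm{Ch}(j)$ is born in step $t$, and $\mathrm{Inf}(j')$ in step $t'$. The $1$-informer is early iff $t'-t<2(j-j')$, and the $2$-informer is early iff $t'-t < 2(j'-j)$. So the pair contains an early informer if and only if
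\begin{equation}
\label{eq:early}
t'-t < 2\,|j-j'|.
\end{equation}

\medskip
{\bf Bits and the referee.}
The type $B(i,v,v')$ stores the previous value $v$ and the current value $v'$ of the $i$-th bit. It has two kinds of action.
\begin{itemize}
\item For $v'' \in \{0,1\}$ it can {\em move}, producing $B(i,v',v'')$.
\item If $C_j$ contains a literal made true by $u_i=v$ or by $u'_i=v'$, it can {\em answer $j$}. This produces $\mathrm{Inf}(j')$, and nothing else, for a uniformly random $j' \neq j$.
\end{itemize}
The {\em referee} $R_\beta$ has one action, with the following equally likely rules. It produces $R_0$, or it produces $R_1$, or, for a clause $C_j$ of $\varphi_\beta$, it {\em challenges $j$} by producing $\mathrm{Ch}(j)$.

The start type produces $B(i,u^0_i,u^0_i)$ for all $i$, together with $R_0$ or $R_1$ chosen at random. We number this generation $0$. Until there is a challenge or an answer, the play follows the game: generation $t$ contains $R_{\beta_t}$, and after the moves of step $t$ the bits store $(u^t,u^{t+1})$. The construction has polynomial size.

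\begin{proof}[Proof of Theorem \ref{thm:hard}]
Suppose the player can continue forever. The controller moves the bits according to the player's strategy. Almost surely the referee challenges some $j$, say in step $t$. The clause $C_j$ is satisfied by $(u^t,u^{t+1})$, so some bit can answer $j$ in step $t+1$. The outcome $j' \neq j$ satisfies (\ref{eq:early}). So an informer is early, and the controller wins.

Now suppose the player cannot continue forever. The game has finitely many positions, so the adversary can force a violated clause within a bounded number of rounds. Let the bits $\beta_t$ follow this adversary until the first step $t$ in which one of the following happens.
\begin{enumerate}
\item Some bit $i$ answers. Let the referee challenge, in this same step, one of the two tautologies for index $i$ that the bit is not answering. No other bit can ever answer this challenge.
\item No bit answers, and the moves violate a clause of $\varphi_{\beta_t}$. Let the referee challenge this clause. No bit can answer it in step $t+1$.
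\end{enumerate}
Let $j$ be the index challenged. In both cases every answer is given in a step $t' \geq t$, and every answer to $j$ itself is given in a step $t' \geq t+2$. Let each answer to an index other than $j$ have the outcome $j'=j$. Let each answer to $j$ have an outcome with $|j'-j|=1$. Then (\ref{eq:early}) always fails, so no informer is early. Finally, let the informers copy the choosers.

The play is lost, and we have prescribed a bounded number of draws, since each bit answers at most once. Hence the value is less than $1$.
\end{proof}

The algorithms of \cite{EM20} are stated for a normal form in which each type is either controlled, probabilistic, or has two fixed children. Theorem \ref{thm:hard} holds in that form as well. Replace every step by the same number of normal-form steps: one for the action, one for the rule, and a binary tree, padded with deterministic steps, for the offspring. This preserves all relative timings.

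\section{Undecidability for non-monotone objectives}
\label{sec:undec}

When reaching a target can hurt, there is no cutoff, and the population can store counters exactly.

\begin{theorem}
\label{thm:undec}
Given a BMDP with two targets, it is undecidable whether some strategy makes exactly one of them appear with probability $1$. The limit-sure version is also undecidable.
\end{theorem}

We reduce from the halting problem for deterministic machines with two counters $c_1,c_2$, both initially zero \cite{Minsky67}. An instruction either increments a counter, or tests a counter for zero and decrements it if it is nonzero, or halts. We build a BMDP that can be won almost surely if the machine runs forever, and that has value less than $1$ if it halts.

The targets are two {\em colours}, red and blue, which have no offspring. An action {\em risks} a set of colours if, in addition to and independently of its other effects, it produces one of these colours or no colour, all with equal probability.

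An individual {\em retires with colour $z$} by an action with three equally likely outcomes: it produces $z$, it produces nothing, or it produces a {\em $z$-ghost}. The only action of a $z$-ghost is to retire with $z$ again. Every type other than the colours and the ghosts can retire with either colour, besides having the actions described below.

The machine is simulated by {\em runners}: one {\em control}, and one {\em $i$-counter} for each unit of $c_i$. The type of a runner records a phase in $\{0,\ldots,7\}$. Unless stated otherwise, a runner produces a copy of itself in the next phase, modulo $8$. Each round of eight steps executes one instruction, which is recorded in the type of the control.
\begin{itemize}
\item {\em Phase $0$.} Every runner risks red. At a test of $c_i$, the control has two such actions, {\em announcing} either that $c_i$ is zero or that $c_i$ will be decremented. At the halting instruction, the control can only retire.
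\item {\em Phase $1$.} Every runner risks blue.
\item {\em Phase $3i-1$, for $i=1,2$.} Every $i$-counter risks red. The control risks blue if it has announced that $c_i$ is zero.
\item {\em Phase $3i$.} Each $i$-counter either stays or {\em leaves}. If it leaves, it risks both colours and becomes a {\em leaver}. If the control has announced a decrement of $c_i$, it becomes {\em stalled} with probability $1/2$. If it has made no such announcement, it risks red.
\item {\em Phase $3i+1$.} The control, unless stalled, risks red. A stalled control instead produces a type that can only retire. A leaver either vanishes or {\em fires}, which produces one uniformly random colour and nothing else.
\end{itemize}
Leavers and stalled controls are not runners. In phase $7$ the control also passes to the next instruction, in accordance with its announcement. If the current instruction increments $c_i$, it also produces a new $i$-counter in phase $0$. The start type is the control at the first instruction, in phase $0$.

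\begin{lemma}
\label{lem:retire}
Suppose that no colour has appeared, and that some individual retires in the current step. Then the play is lost with a probability that is bounded below by a positive function of the current population size.
\end{lemma}
\begin{proof}
Say it retires with $z$, and let $\bar z$ be the other colour. Let every retiring individual produce a ghost, and let no colour be produced, until a step in which some individual risks $\bar z$, retires with $\bar z$, or fires. In that step let this individual produce $\bar z$, and let an individual retiring with $z$ produce $z$. Both colours appear, so the play is lost.

Suppose there is no such step among the next ten. One of the first eight is a phase in which every runner that does not retire risks $\bar z$. So after that phase there are no runners. Within two more steps, all leavers and stalled controls have vanished or retired with $z$. Only $z$-ghosts remain, and we let them all produce nothing. No colour ever appears, so the play is lost.
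\end{proof}

Call the controller's play {\em faithful} so long as:
\begin{enumerate}
\item[(F1)] no individual retires or fires;
\item[(F2)] in phase $3i-1$, if $c_i$ has been announced to be zero, then there is no $i$-counter;
\item[(F3)] in phase $3i$, exactly one $i$-counter leaves if a decrement of $c_i$ has been announced, and none leaves otherwise.
\end{enumerate}
While the play is faithful and the control is not stalled, the control follows the computation of the machine, and at the start of each round the number of $i$-counters equals $c_i$.

\begin{proof}[Proof of Theorem \ref{thm:undec}]
Suppose the machine runs forever. The controller plays faithfully, with two exceptions. If the control has just been stalled and no colour has appeared, the unique leaver fires. As soon as a colour $z$ has appeared, every individual that can do so retires with $z$.

Until a colour appears, no step can produce two different colours. This is clear in phases $0$ and $1$, and follows from (F2) in phase $3i-1$. In phases $3i$ and $3i+1$ at most one individual can produce a colour, namely the control or the individual that leaves. A colour appears with probability at least $1/2$ in each phase $0$, and surely by the end of the step following a stall. After that, only the same colour is produced. So exactly one colour appears almost surely.

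Now suppose the machine halts. So long as the play is faithful, let no colour be produced and let the control not stall. At the halting instruction the control must retire. So there is a first violation of faithfulness, within a bounded number of steps and with a bounded population. If some individual retires in that step, Lemma \ref{lem:retire} applies. Otherwise there are five cases.
\begin{enumerate}
\item A leaver fires. Let it produce blue, and let the control produce red.
\item (F2) fails. Let the control produce blue, and let an $i$-counter produce red.
\item An $i$-counter leaves although no decrement of $c_i$ was announced. Let it produce blue, and let the control produce red.
\item Two $i$-counters leave. Let them produce different colours.
\item A decrement was announced, but no counter leaves. Let the control stall. No colour is produced in this step. In the next step there is no leaver, so either some individual retires or again no colour is produced. In the step after that, the control must retire. So Lemma \ref{lem:retire} applies.
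\end{enumerate}
In every case the play is lost after a bounded number of prescribed draws. Hence the value is less than $1$.
\end{proof}

\end{document}
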